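\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Rm}{\mathbf{Rm}}
\newcommand{\Ric}{\mathbf{Ric}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}
\title{Curvature blow-up in Hawking's singularity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hawking's singularity theorem bounds the lifetime of a contracting closed universe, but it does not say that anything diverges. We prove that the curvature diverges as soon as the universe carries a conserved charge. For the Einstein--Vlasov--scalar field system in any dimension $n\geq3$, every maximal globally hyperbolic development with a compact Cauchy hypersurface, finite lifetime and non-zero particle number or Noether charge has unbounded curvature in frames that are parallel along a converging sequence of timelike geodesics. No symmetry, smallness or gauge condition is imposed. Moreover, almost every flow line of the charge that does not return to the initial hypersurface has unbounded curvature in its past.

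The proof combines a volume estimate in the tangent bundle with a continuation criterion in terms of curvature and blueshift.
\end{abstract}

\maketitle

\section{Introduction}

In its globally hyperbolic form, Hawking's singularity theorem is a comparison theorem. Suitable bounds on the timelike Ricci curvature and on the mean curvature of a Cauchy hypersurface $\Sigma$ limit the volume of the future of $\Sigma$ and the lifetime of every observer in it. Treude and Grant \cite{TG} developed this point of view, and Graf \cite{Gr16} carried it over to $\mathcal C^{1,1}$-metrics. The theorem is now known in much lower regularity, see e.g.\ \cite{Gr20,KRSV}. One reason for this line of work is that incompleteness is a weak conclusion. What one wants to know is that the curvature becomes unbounded \cite[Ch.~8]{HE}. Lowering the regularity cannot show this by itself, because a maximal development may end at a smooth Cauchy horizon. It may even be flat.

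We will show that the curvature does become unbounded under one further condition on the initial data: some conserved charge must be non-zero. We consider a metric $g$, a scalar field $\phi:M\to\mathbb R^k$ with an arbitrary smooth potential $\cV$, and a distribution function $f\geq0$ on the bundle of future unit timelike vectors, subject to
\begin{equation}\label{eq:E}
\Ric=\langle d\phi,d\phi\rangle+T+\frac{2\cV(\phi)-\operatorname{tr}T}{n-2}\,g,\qquad
\Box\phi=(\nabla\cV)(\phi),\qquad T^{ab}=\int f\,p^ap^b\,dp,
\end{equation}
with $f$ constant along geodesics. Either matter field may be absent, and $\cV$ may include a cosmological constant. Initial data are smooth, $\Sigma$ is closed, and $f$ has compact support over $\Sigma$. By a \emph{current} we mean one of the divergence-free vector fields
\[
J=\int f\,p\,dp,\qquad J=\langle Z(\phi),\operatorname{grad}\phi\rangle,
\]
where $Z$ is a Euclidean Killing field of $\mathbb R^k$ with $Z\cV=0$. Its \emph{charge} is $Q=-\int_\Sigma g(J,\nu)\,dA$, where $\nu$ is the future unit normal. For the first current, $Q>0$ unless $f\equiv0$. For a real massless field, $Q=\pm\int_\Sigma\nu\phi\,dA$. Replacing $Z$ by $-Z$, we may assume $Q\geq0$.

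Curvature is measured in parallelly propagated frames. We transport $\nu$ along all causal geodesics from $\Sigma$ to a point $q$, and write $\|\Rm\|(q)$ for the largest norm of the curvature tensor with respect to these observers (Def.~\ref{def:frames}).

Earlier results on curvature blow-up are mainly of three kinds. Clarke \cite{Cl} and R\'acz \cite{Ra10,Ra23} deduce it from incompleteness and a genericity condition, but assume that the spacetime is inextendible in low regularity. For a maximal development this is a form of strong cosmic censorship. Breakdown criteria \cite{An,KR,Sh} concern quantities attached to a constant mean curvature foliation, and these can diverge at a regular horizon. Finally, the work on stable big bang formation \cite{RS,FRS,OPR} gives far more detailed information than we do, but for data that are close to an explicit solution or already far into the quiescent regime. To our knowledge there is no earlier result for general data that assumes only maximality of the development.

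The plan of the paper is as follows. In section \ref{sec:geom}, which uses no field equations, we introduce a function $D$ that measures blueshift. We show that, where the curvature is bounded, a bounded current can only leave the spacetime at places where $D$ does not tend to infinity. In section \ref{sec:cont} we show that a maximal development cannot end at such a place. In section \ref{sec:appl} we combine these facts. Let $\tau$ be the time separation from $\Sigma$.

\begin{theorem}[Curvature blow-up]\label{thm:main}
Let $(M,g,\phi,f)$ be the maximal globally hyperbolic development of data on $\Sigma$. Assume that $\tau$ is bounded and that some current has $Q\neq0$. Then there are a future inextendible causal geodesic $\gamma:[0,\lambda_\infty)\to M$ with $\lambda_\infty<\infty$, and timelike geodesics $\gamma_j:[0,\lambda_j]\to M$, all starting on $\Sigma$, such that
\[
g(\dot\gamma_j(0),\nu)=-1,\qquad\dot\gamma_j(0)\to\dot\gamma(0),\qquad\lambda_j\to\lambda_\infty,
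\]
and the norm of $\Rm$ at $\gamma_j(\lambda_j)$, with respect to the parallel transport of $\nu$ along $\gamma_j$, tends to infinity.
\end{theorem}

\begin{cor}[Hawking's theorem with curvature blow-up]\label{cor:main}
Assume $\cV\leq0$, that $\Sigma$ has negative mean curvature, and that $f\not\equiv0$ or some Noether charge is non-zero. Then the conclusion of Thm.~\ref{thm:main} holds.
\end{cor}

The blow-up can also be located. Let $\mu$ be the positive part of the measure $-g(J,\nu)\,dA$, and let $c_x$ be the maximal forward flow line of $J$ from $x$. Let $\Sigma_\infty$ be the set of $x\in\Sigma$ with $g(J,\nu)<0$ for which $c_x$ never returns to $\Sigma$.

\begin{theorem}[Almost every flow line]\label{thm:ae}
In every maximal development and for every current, $\mu(\Sigma_\infty)\geq Q$. For $\mu$-almost every $x\in\Sigma_\infty$, either $\tau$ is unbounded along $c_x$, or $\|\Rm\|$ is unbounded on $J^-(c_x)\cap J^+(\Sigma)$.
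\end{theorem}

These results say nothing about vacuum or about scalar curvature invariants, and they do not exclude Cauchy horizons that emanate from a curvature singularity. Two of the ideas behind them are classical. Infinite blueshift at Cauchy horizons goes back to Penrose \cite{Pe}, and in homogeneous cosmology it is familiar that a conserved charge diverges in density when the volume collapses.

\subsection*{Notation}
The manifold $M$ has dimension $n\geq3$ and signature $(-,+,\dots,+)$. The hypersurface $\Sigma$ is a compact spacelike Cauchy hypersurface, and $M^+=J^+(\Sigma)$. A \emph{past set} is a set $P\subset M^+$ with $J^-(P)\cap M^+\subset P$. We write $d(p,q)$ for the time separation of two points. The function $\tau=\sup_{y\in\Sigma}d(y,\cdot)$ is realized by geodesics normal to $\Sigma$ \cite[Prop.~3.7]{Gr16}. It is locally Lipschitz, and $-\operatorname{grad}\tau$ is almost everywhere the unit tangent of such a geodesic \cite{AGH}.

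A future unit timelike vector $u$ defines the norm $|\cdot|_u$ of $g+2u^\flat\otimes u^\flat$. Let $\rho(u,u')=\operatorname{arcosh}(-g(u,u'))$ be the hyperbolic distance. For all vectors $w$ and all future causal vectors $v$,
\[
|w|_u\leq e^{\rho(u,u')}|w|_{u'},\qquad -g(v,u)\leq|v|_u\leq-\sqrt2\,g(v,u).
\]
The symbol $*$ stands for linear combinations of contractions.

\section{Blueshift and volume in the tangent bundle}\label{sec:geom}

In this section $(M,g)$ is any smooth spacetime with Cauchy hypersurface $\Sigma$.

\subsection{Basic definitions and results}

Let $\cC_q$ be the cone of non-zero future causal vectors at $q$, and let $\cC=\bigcup_{q\in M^+}\cC_q$. For $v\in\cC_q$ the geodesic $\gamma_v$ meets $\Sigma$ exactly once, transversally, at a parameter $-a(v)\leq0$. Let $U(v)\in T_qM$ be the parallel transport of $\nu$ along $\gamma_v$, and put
\[
E(v)=-g(v,U(v)).
\]
The maps $a$, $U$ and $E$ are smooth. The energy $E$ is homogeneous of degree one and constant along geodesics. We call $v$ \emph{normalized} if $E(v)=1$.

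\begin{defn}\label{def:frames}
For $q\in M^+$ let $\cU_q=U(\cC_q)$, a compact connected subset of the unit hyperboloid. For a tensor $A$ at $q$ put $\|A\|=\max_{u\in\cU_q}|A|_u$. The \emph{blueshift} $D(q)$ is the $\rho$-diameter of $\cU_q$.
\end{defn}

Both $D$ and $\|\Rm\|$ are continuous on $M^+$. Fix $t_c>0$ such that the collar $K_0=M^+\cap\{\tau\leq t_c\}$ is compact and $\tau$ is smooth on a neighborhood of $K_0$ in $M^+$. By compactness there is $r_c>0$ such that normalized geodesics from $\Sigma$ stay in $\{\tau<t_c\}$ up to parameter $r_c$.

\begin{defn}
A \emph{tame set} is a closed past set $P\supset K_0$ on which $\tau$ and $\|\Rm\|$ are bounded.
\end{defn}

The closure of a past set containing $K_0$ is again a past set. We first show that geodesics cannot be strongly redshifted.

\begin{lem}\label{lem:convex}
Let $P$ be a past set on which $\tau$ is bounded. Assume that $|\Rm|_{\dot\sigma}$ is uniformly bounded along the unit speed geodesics $\sigma$ that realize $\tau$ at points of $P$. Then there are $c,L>0$ such that $\tau\circ\gamma_v$ increases at rate at least $cE(v)$ while $\gamma_v$ is in $P$, and $a(v)E(v)\leq L$ for all $v\in\cC$ over $P$.
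\end{lem}

\begin{proof}
Let $q=\gamma_v(\lambda_0)\in P$ with $t=\tau(q)\geq t_c$, and let $\sigma:[0,t]\to P$ realize $\tau(q)$. Let $Y$ be parallel along $\sigma$ with $Y(t)=\dot\gamma_v(\lambda_0)$. For $\lambda$ near $\lambda_0$ the curve
\[
r\mapsto\exp_{\sigma(r)}\big((\lambda-\lambda_0)\tfrac rt\,Y(r)\big)
\]
is timelike and joins $\Sigma$ to $\gamma_v(\lambda)$. Its length $l(\lambda)$ therefore touches $\tau\circ\gamma_v$ from below at $\lambda_0$. The variation formulas give, at $\lambda_0$,
\begin{equation}\label{eq:support}
l'=-g(\dot\sigma,Y)>0,\qquad|l''|\leq(t^{-1}+Ct)\,|Y^\perp|^2\leq C(l')^2,
\end{equation}
where the last step uses that $Y$ is causal. On $K_0$ the bound $|l''|\leq C(l')^2$ holds for $l=\tau\circ\gamma_v$ itself. So for large $\Lambda$ the continuous function $e^{\Lambda\tau\circ\gamma_v}$ has a lower support function with non-negative second derivative at every point. It is thus convex. Its slope at $\Sigma$ is $\Lambda E(v)$, and both claims follow because $\tau$ is bounded.
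\end{proof}

Let $dv$ be the Lebesgue measure that $g$ defines on each tangent space. The geodesic flow preserves $dv\,d\vol$. This gives Santal\'o's formula: for measurable $F\geq0$,
\begin{equation}\label{eq:santalo}
\int_{M^+}\int_{\cC_q}F\,dv\,d\vol=\int_\Sigma\int_{\cC_y}E(v)\int_{\lambda\geq0}F(\dot\gamma_v(\lambda))\,d\lambda\,dv\,dA .
\end{equation}

\subsection{Stability of the parallel frames}

For the rest of this section $P$ is a tame set, and constants may depend on $P$. Lem.~\ref{lem:convex} applies to $P$, since $U(\dot\sigma)=\dot\sigma$ along unit speed normal geodesics.

\begin{lem}\label{lem:stab}
Let $v(s)$ be a smooth curve in $\cC$ whose base curve $c$ lies in $P$, and let $u=U(v)$. Then
\[
|\nabla_su|_u\leq C\Big(|\dot c|_u+\frac{|\nabla_sv|_u}{E(v)}\Big).
\]
\end{lem}

\begin{proof}
After scaling, $E(v)=1$ at the parameter in question. Consider the variation $\gamma_{v(s)}(\lambda)$, $-a\leq\lambda\leq0$. Extend $u$ by parallel transport in $\lambda$ and measure all tensors with $|\cdot|_u$. Then $a\leq L$, $|\dot\gamma|\leq\sqrt2$ and $|\Rm|\leq C$. So the Jacobi field $Y$ of the variation satisfies $|Y|\leq C(|\dot c|+|\nabla_sv|)$.

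The foot point on $\Sigma$ has velocity $Y(-a)-a'\dot\gamma$. This is orthogonal to $\nu$, so $|a'|\leq|Y(-a)|$. Since $\nabla\nu$ is bounded on $\Sigma$, we get $|\nabla_su|\leq C|Y|$ at $\lambda=-a$. Now integrate $\nabla_\lambda\nabla_su=R(\dot\gamma,Y)u$.
\end{proof}

\begin{cor}\label{cor:stab}
There is $\delta\in(0,\frac15)$ such that the following hold for $q\in P$.
\begin{enumerate}
\item If $v,w\in\cC_q$, $v$ is normalized and $|w-v|_{U(v)}\leq\delta$, then $\rho(U(w),U(v))\leq1$ and $\frac15\leq E(w)\leq5$.
\item If $u$ is future unit timelike and $-g(u,w)\leq B$ for all normalized $w\in\cC_q$, then $D(q)\leq2\log(10B/\delta)$.
\item Along a curve $c$ in $P$, $D$ changes by at most $C\int\|\dot c\|$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Move along the segment from $v$ to $w$. While $U$ is within distance $1$ of $U(v)$, the energy lies in $[\frac15,5]$, so $U$ has speed at most $C\delta$. Choose $\delta$ with $C\delta<1$.

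(2) For normalized $w$, (1) gives $E(w+\delta U(w))\leq5$. Hence $\delta\cosh\rho(u,U(w))\leq5B$.

(3) Apply Lem.~\ref{lem:stab} to pairs of causal vectors that are parallel along $c$.
\end{proof}

The next lemma lifts short curves through the exponential map at a later point.

\begin{lem}\label{lem:lift}
There is $r_0>0$ with the following property. Let $p\in P$ with $\tau(p)\geq t_c$, let $v\in\cC_p$ be normalized, let $0<r\leq r_0$, and assume $q=\gamma_v(r)\in P$.
\begin{enumerate}
\item Suppose that the $|\cdot|_{U(v)}$-ball of radius $\theta\leq\delta$ about $v$ lies in $\cC_p$. Then every curve $c$ in $M^+$ from $p$ with $\int\|\dot c\|\leq\theta r/7$ stays in a compact set.
\item Suppose that $w\in\cC_p$, $|w|_{U(v)}=1$ and $-g(v,w)\geq\theta>0$. Then, for some $\eta>0$ depending only on $\theta$ and $P$, the point $p'=\gamma_w(-\eta r)$ lies in $M^+$ and satisfies $d(p',q)\geq r\sqrt{\eta\theta}$. Moreover $\|\dot\gamma_w(-\eta r)\|\geq\frac12$.
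\end{enumerate}
\end{lem}

\begin{proof}
Put $\bar v=\dot\gamma_v(r)$, $\bar u=U(\bar v)$ and $\mathcal O=\{x\in\cC_q:|x-r\bar v|_{\bar u}\leq\delta r\}$. For $x\in\mathcal O$ we have $\rho(U(x),\bar u)\leq1$ and $r/5\leq E(x)\leq5r$. If $5r_0<r_c$, the geodesic $\exp_q(-\lambda x)$, $0\leq\lambda\leq1$, lies in $P\setminus\Sigma$. Let $\Pi_x$ be parallel transport along it. A Jacobi field along it with $Y(0)=0$ and $Y'(0)=\xi$ satisfies
\[
|Y(1)-\Pi_x\xi|+|Y'(1)-\Pi_x\xi|\leq Cr^2|\xi|
\]
in the norm of the parallel field $U$. So for small $r_0$ the map $x\mapsto\exp_q(-x)$ is a local diffeomorphism near $\mathcal O$. Thus a curve $c$ from $p$ lifts to a curve $x(s)$ from $r\bar v$ for as long as the lift stays in $\mathcal O$. With $v(s)=\Pi_{x(s)}x(s)/r$ and $u(s)=U(v(s))$, the Jacobi estimate and Lem.~\ref{lem:stab} give
\begin{equation}\label{eq:lift}
|\dot x|_{\bar u}\leq6|\dot c|_u,\qquad|\nabla_sv|_u+|\nabla_su|_u\leq\frac Cr|\dot c|_u .
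\end{equation}
In case (1) the lift therefore stays in the compact ball of radius $\theta r$ about $r\bar v$, which is contained in $\mathcal O$.

In case (2) take $c(s)=\gamma_w(-s)$ and write $w(s)=\dot\gamma_w(-s)$. The Gauss lemma gives
\[
\tfrac{d}{ds}\big(-g(x,x)\big)=-2r\,g(v(s),w(s)).
\]
In particular the lift enters the timelike cone. While $x(s)\in\mathcal O$ and $|w(s)|_{u(s)}\leq2$, \eqref{eq:lift} shows that $\log|w(s)|_{u(s)}$, $g(v(s),w(s))$ and $x(s)/r$ change at rate at most $C/r$. So for small $\eta$ and $0\leq s\leq\eta r$ we have
\[
x(s)\in\mathcal O,\qquad\tfrac12\leq|w(s)|_{u(s)}\leq2,\qquad-g(v(s),w(s))\geq\theta/2 .
\]
At $s=\eta r$ this gives $-g(x,x)\geq\eta\theta r^2$.
\end{proof}

\subsection{The volume estimate}

A large blueshift at $q$ means that the geodesics through $q$ with bounded initial energy fill a large volume in $T_qM$. The total volume available to them is fixed on $\Sigma$. This limits the set where $D$ can be large.

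\begin{prop}\label{prop:volume}
Let $J$ be a smooth divergence-free vector field with $\|J\|$ bounded on $P$. Let $\Sigma_P$ be the set of $x\in\Sigma_\infty$ with $c_x\subset P$. For $\mu$-almost every $x\in\Sigma_P$ the flow line $c_x$ has finite existence time $t_x$, and $\liminf_{t\nearrow t_x}D(c_x(t))<\infty$.
\end{prop}

\begin{proof}
For $p\in P$ and normalized $v\in\cC_p$, let $B_v$ be the $|\cdot|_{U(v)}$-ball of radius $\delta/8$ about $v+\frac\delta2U(v)$. All these balls have the same volume. By Cor.~\ref{cor:stab}, every $w\in B_v$ satisfies $\frac15\leq E(w)\leq5$ and $\rho(U(w),U(v))\leq1$. Also, $w/E(w)$ satisfies the hypothesis of Lem.~\ref{lem:lift}(1) with $\theta=\delta/120$.

Since $\cU_p$ is connected, it contains at least $(1+D(p))/4$ points at mutual distance at least $3$. The corresponding balls are disjoint, so
\begin{equation}\label{eq:many}
\text{the balls }B_v\subset\cC_p\text{ cover a set of volume at least }c\,(1+D(p)).
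\end{equation}
By \eqref{eq:santalo} and Lem.~\ref{lem:convex}, the set of $w\in\cC$ over $P$ with $E(w)\leq5$ has finite measure. So \eqref{eq:many} shows $\vol(P)<\infty$.

The map $(x,t)\mapsto c_x(t)$ is injective on $\{x\in\Sigma_P,\ 0<t<t_x\}$, because these flow lines do not return to $\Sigma$. It pulls $d\vol$ back to $d\mu\,dt$, because $\operatorname{div}J=0$. Hence $t_x<\infty$ almost everywhere, and then $c_x$ leaves every compact set. Discarding a null set, put
\[
A_s=\{c_x(t):x\in\Sigma_P,\ \max(0,t_x-s)<t<t_x\}.
\]
For small $s$ this set is disjoint from the compact set $K_0$. From each $p\in A_s$ there starts a curve with $\int\|\dot c\|\leq Cs$ that leaves every compact set. Let $b(w)=\sup\{\lambda:\gamma_w(\lambda)\in P\}$. For small $s$, Lem.~\ref{lem:lift}(1) then gives $b(w)\leq C's$ for all $w$ in all balls $B_v\subset\cC_p$.

By \eqref{eq:santalo}, the set of $w\in\cC$ over $P$ with $E(w)\leq5$ and $b(w)\leq C's$ has measure at most $C''s$. Comparing with \eqref{eq:many}, we obtain
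\[
\int_{\Sigma_P}\frac1s\int_{\max(0,t_x-s)}^{t_x}D(c_x(t))\,dt\,d\mu(x)=\frac1s\int_{A_s}D\,d\vol\leq C .
\]
Let $s\to0$ and apply Fatou's lemma.
\end{proof}

\subsection{The blueshift in the past of a point}

We will need to know that a bound for $D$ at a point gives a bound on its whole past.

\begin{lem}\label{lem:deep}
For every $\ell>0$ there is $C(\ell)$ such that $D(p)\leq C(\ell)$ whenever $p\in M^+$, $q\in P$ and $d(p,q)\geq\ell$.
\end{lem}

\begin{proof}
We may assume $p\notin K_0$. Let $w\in\cC_p$ be normalized, so that $a(w)\geq r_c$. Put $m(s)=d(\gamma_w(-s),q)$ for $0\leq s\leq a(w)$. Then $\ell\leq m\leq\sup_P\tau$.

A unit speed geodesic $\sigma$ realizing $m(s)$ lies in $P$ and has length at least $\ell$. By Lem.~\ref{lem:convex}, $\cosh\rho(\dot\sigma,U(\dot\sigma))=E(\dot\sigma)\leq L/\ell$. So $|\Rm|_{\dot\sigma}\leq C(\ell)$ along $\sigma$. The argument for \eqref{eq:support}, with the end point $q$ held fixed, now shows that $e^{\Lambda m}$ is convex for some $\Lambda=\Lambda(\ell)$.

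Fix a maximizing geodesic from $p$ to $q$, with unit tangent $u$ at $p$. The initial slope of $e^{\Lambda m}$ is at least $-\Lambda g(u,w)$. Since $m$ is bounded and $a(w)\geq r_c$, it follows that $-g(u,w)\leq C(\ell)$. Now apply Cor.~\ref{cor:stab}(2).
\end{proof}

\begin{prop}\label{prop:past}\leavevmode
\begin{enumerate}
\item For every $r>0$ there is $C(r)$ such that $D(p)\leq C(r)$ whenever $\gamma_v(r)\in P$ for some normalized $v\in\cC_p$.
\item For every $D_0$ there is $D_1$ such that $D\leq D_1$ on $J^-(q)\cap M^+$ whenever $q\in P$ and $D(q)\leq D_0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We may assume $r\leq r_0$ and $p\notin K_0$. Let $u=U(v)$ and let $w\in\cC_p$ with $|w|_u=1$. By Cor.~\ref{cor:stab}(2) it suffices to show $E(w)\geq c(r)$.

Write $v=u+\xi$ and $w=\alpha(u+\xi')$ with $\xi,\xi'\perp u$. Then $\alpha\geq1/\sqrt2$ and $-g(v,w)\geq\frac\alpha2|\xi-\xi'|^2$. If $-g(v,w)\leq\delta^2/4$, then $|w/\alpha-v|_u\leq\delta$, so $E(w)\geq\alpha/5$.

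Otherwise apply Lem.~\ref{lem:lift}(2) with $\theta=\delta^2/4$. By Lem.~\ref{lem:deep} the point $p'$ found there has $D(p')\leq C(r)$. Evaluating the energy at $p'$ gives $E(w)\geq e^{-D(p')}/(2\sqrt2)$.

(2) Join $p\in J^-(q)\cap M^+$ to $q$ by a normalized causal geodesic $\gamma$. We have $\|\dot\gamma\|\leq\sqrt2\,e^D$. By Cor.~\ref{cor:stab}(3) there is $r=r(D_0)>0$ such that $D(p)\leq D_0+1$ if the affine length of $\gamma$ is at most $r$. If it is larger, use (1).
\end{proof}

\section{A continuation criterion}\label{sec:cont}

From now on $(M,g,\phi,f)$ is a maximal globally hyperbolic development of \eqref{eq:E}. We use the following standard facts about the Cauchy problem, see \cite{CB,CBG,Ri}. They are stated in \cite{Ri} for one scalar field, but the number of components plays no role.

\begin{itemize}
\item[(C1)] All initial data have a globally hyperbolic development. Every such development embeds in the maximal one, preserving the fields and the initial hypersurface.
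\item[(C2)] Two solutions that induce the same data on a spacelike hypersurface are isometric near it.
\item[(C3)] The wave gauge reduced equations have a smooth solution on a slab $(-T_0,T_0)\times\mathbb T^{n-1}$, with spacelike Cauchy slices, for all smooth data with compact momentum support. Neither the constraints nor a sign of $f$ are needed here. The time $T_0$ and $\mathcal C^2$-bounds for the metric and its inverse depend only on bounds for finitely many derivatives of the data, the inverse initial metric and the momentum support. The solution satisfies \eqref{eq:E} on the domain of dependence of any open set on which the constraints hold.
\end{itemize}

\begin{theorem}[Continuation]\label{thm:cont}
If $P$ is tame, then $\{q\in P:D(q)\leq D_0\}$ is compact for every $D_0$.
\end{theorem}

Fix $P$ and $D_0$. Let $G$ be the closure of the union of $K_0$ and the sets $J^-(q)\cap M^+$ with $q\in P$ and $D(q)\leq D_0$. Then $G\subset P$ is tame, and $D$ is bounded on $G$ by Prop.~\ref{prop:past}. We have to show that $G$ is compact. On $G$ all the norms $|\cdot|_u$, $u\in\cU_q$, are uniformly equivalent, and $E(v)$ is comparable to $|v|_u$. We write $|\cdot|$ for any of these norms.

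\subsection{A reference frame}

We begin with the matter fields.

\begin{lem}\label{lem:matter}
On a tame set, $|\phi|$, $\|d\phi\|$ and $\|J\|$ are bounded for every current $J$.
\end{lem}

\begin{proof}
For null $\xi$ we have $\Ric(\xi,\xi)=|d\phi(\xi)|^2+T(\xi,\xi)$. Let $u\in\cU_q$, complete it to an orthonormal frame $(u,e_i)$, and sum over $\xi=u\pm e_i$. This gives $|d\phi|_u^2+T(u,u)\leq C$. The particle current has norm at most $\sqrt2\,T(u,u)$. Integrating $d\phi$ along the geodesics that realize $\tau$ bounds $\phi$, and hence the Noether currents.
\end{proof}

Call a smooth function $\Phi$ on $\cC$ a \emph{density} if it is constant along geodesics and supported where $E$ lies in a compact subset of $(0,\infty)$. Its \emph{moments} are the tensor fields $\int_{\cC_q}\Phi\,v\otimes\dots\otimes v\,dv$. The tensor $T$ is a moment of the density $f(v/m)\chi(m)$, where $m=\sqrt{-g(v,v)}$ and $\chi$ is a suitable bump function near $1$. Covariant derivatives of moments are moments of horizontal derivatives of $\Phi$.

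\begin{lem}\label{lem:transport}
Let $S_j$ be the sum of the norms of all horizontal and vertical derivatives of orders $1,\dots,j$ of a density $\Phi$. Then over $G$
\[
S_j(v)\leq C_j\sum\prod_l\int_{-a(v)}^0|\nabla^{i_l}\Rm|(\gamma_v(\lambda))\,d\lambda .
\]
The sum runs over tuples of integers $i_l\geq1$ with $\sum i_l\leq j-1$, including the empty one.
\end{lem}

\begin{proof}
Let $X$ be covariant differentiation along the geodesic spray. Its commutator with a vertical derivative is a horizontal derivative. Its commutator with a horizontal derivative is $\Rm*v*v$ times a vertical derivative, plus $\Rm*v$ acting on the tensor indices. Since $X\Phi=0$ and $\Rm$ is bounded, in the norms of the parallel field $U$ we get
\[
XS_j\leq CS_j+C\sum_{i=1}^{j-1}|\nabla^i\Rm|\,S_{j-i}.
\]
On $\Sigma$ all $S_j$ are bounded, and $a$ is bounded on the support of $\Phi$ over $G$. Use Gronwall's inequality and induction.
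\end{proof}

Choose a non-zero smooth function $\chi_0\geq0$ supported in $[\frac12,1]$. Let $N$ be the unit vector field in the direction of the future timelike field $\int_{\cC_q}\chi_0(E(v))\,v\,dv$. On $G$ this integral is bounded and uniformly timelike with respect to each $u\in\cU_q$. So the metric $h=g+2N^\flat\otimes N^\flat$ is equivalent to $|\cdot|$ there. By Lem.~\ref{lem:transport} with $j=1$, $\nabla N$ and $\nabla h$ are bounded on $G$.

Every flow line of $N$ reaches $\Sigma$ in the past. So the flow identifies $M^+$ with an open subset of $[0,\infty)\times\Sigma$, with coordinates $(s,y)$ and $N=\partial_s$. We have $s\leq\tau$, and the Lie derivative $L_Nh$ is bounded on the past set $G$. Hence $h$ is uniformly equivalent on $G$ to the product metric.

It follows that there is a cone of directions about $-\partial_s$, of fixed aperture, that is past timelike everywhere on $G$. A curve with such directions that starts in a closed past set $K\subset G$ stays in $K$ until it reaches $\Sigma$, since the sets $J^-(q)\cap M^+$ are compact. Consequently:
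\begin{equation}\label{eq:lip}
\begin{gathered}
\text{up to its boundary, every closed past set }K\text{ with }K_0\subset K\subset G\text{ is the region}\\
\text{under the graph of a Lipschitz function on }\Sigma,\text{ with uniform upper and}\\
\text{positive lower bounds and a uniform Lipschitz constant.}
\end{gathered}
\end{equation}

\subsection{Higher derivatives}

\begin{prop}\label{prop:higher}
In the coordinates $(s,y)$, all partial derivatives of $g$, $\phi$ and $f$ are bounded over $G$, and $f$ has bounded momentum support there.
\end{prop}

\begin{proof}
Let $K$ be a compact past set with $K_0\subset K\subset G$, and let $K_t=K\cap\{\tau\leq t\}$. All constants below are independent of $K$.

We first record an energy inequality for a tensor field $A$. Put
\[
\Theta_{ab}=h(\nabla_aA,\nabla_bA)-\tfrac12g_{ab}\big(g^{cd}h(\nabla_cA,\nabla_dA)+h(A,A)\big),\qquad Y^a=-\Theta^{ab}N_b .
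\]
The field $Y$ is future causal. Since $-\operatorname{grad}\tau\in\cU_q$ almost everywhere, $d\tau(Y)\geq c(|A|^2+|\nabla A|^2)$. Since $\Rm$, $\nabla N$ and $\nabla h$ are bounded, $|\operatorname{div}Y|\leq C(|A|^2+|\nabla A|^2+|\Box A|^2)$. Apply the divergence theorem to $(t-\tau)_+Y$ on the Lipschitz domain $K$. The flux through its achronal future boundary is non-negative, so
\begin{equation}\label{eq:energy}
\begin{split}
\int_{K_t}(|A|^2+|\nabla A|^2)\leq{}&C\int_\Sigma(|A|^2+|\nabla A|^2)\\
&+C\int_0^t\int_{K_{t'}}(|A|^2+|\nabla A|^2+|\Box A|^2)\,dt' .
\end{split}
\end{equation}

Let $\psi=d\phi$. The Bianchi identities express $\Box\Rm$ through $\Rm*\Rm$ and antisymmetrized second derivatives of $\Ric$. In these, third derivatives of $\phi$ occur only as commutators. Hence \eqref{eq:E} gives
\begin{align*}
\Box\Rm&=\Rm*\Rm+\Rm*\psi*\psi+\nabla\psi*\nabla\psi+F*\nabla\psi+F*\psi*\psi+g*\nabla^2T,\\
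\Box\psi&=\Rm*\psi+F*\psi,
\end{align*}
where $F$ stands for smooth functions of $\phi$. We also use the commutator formula $\Box\nabla^jA=\nabla^j\Box A+\sum_{i\leq j}\nabla^i\Rm*\nabla^{j-i}A$.

Fix $m\geq1$ and set
\[
I(t)=\|\Rm\|^2_{H^m(K_t)}+\|\psi\|^2_{H^{m+1}(K_t)},
\]
where the Sobolev norms use $\nabla$, $h$ and the spacetime volume. The fields $\Rm$, $\psi$ and $\phi$ are bounded, and $G$ has finite volume. Let $t\geq t_c$. By Lem.~\ref{lem:GN} and H\"older's inequality, the following products have $L^2(K_t)$-norm at most $C(1+I(t)^{1/2})$:
\begin{itemize}
\item products of derivatives of $\Rm$ and $\psi$ of total order at most $m$;
\item products of derivatives of $\psi$ of total order at most $m+1$.
\end{itemize}

The same bound holds for $\nabla^jT$ with $1\leq j\leq m+1$. Indeed, square the estimate of Lem.~\ref{lem:transport} and integrate it by \eqref{eq:santalo}. H\"older's inequality on the space of geodesics, and \eqref{eq:santalo} once more, give
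\[
\|\nabla^jT\|_{L^2(K_t)}\leq C\sum\prod_l\|\nabla^{i_l}\Rm\|_{L^{2m/i_l}(K_t)},\qquad\sum i_l\leq m,
\]
and Lem.~\ref{lem:GN} applies.

These bounds cover all terms of $\Box\nabla^j\Rm$ for $j\leq m-1$ and of $\Box\nabla^j\psi$ for $j\leq m$. For $t\leq t_c$ all integrals are bounded by smoothness on $K_0$. So \eqref{eq:energy} gives $I(t)\leq C+C\int_0^tI$, and hence $I\leq C_m$.

By \eqref{eq:lip}, the first order Sobolev inequalities for functions hold on $K$ with uniform constants. Apply them repeatedly to $|\nabla^j\Rm|_h$ and $|\nabla^j\psi|_h$, using $|d|A|_h|\leq C(|\nabla A|+|A|)$. This bounds all $\nabla^j\Rm$ and $\nabla^j\phi$ pointwise on $K$, and hence on $G$, which is a union of such sets $K$.

By Lem.~\ref{lem:transport}, all derivatives of $f$ and all $\nabla^jN$ are now bounded. The coordinate fields satisfy the linear equation $\nabla_N\partial_i=\nabla_{\partial_i}N$ along the flow lines. Differentiating it bounds all their covariant derivatives. This proves the first claim. The second holds because $E$ is bounded on the support of $f$.
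\end{proof}

\subsection{Extension past a first singular point}

The gluing in Step 3 below is of the kind used in \cite{CBG,Sb}.

\begin{proof}[Proof of Thm.~\ref{thm:cont}]
Assume that $G$ is not compact.

\emph{Step 1: a first singular point.} Let $t_0$ be the supremum of those $t$ for which $G\cap\{\tau\leq t\}$ is compact. There are $p_j\in G$ that leave every compact set and satisfy $\tau(p_j)\to t_0$. After passing to a subsequence, the normal geodesics realizing $\tau(p_j)$ converge to a normal geodesic $\gamma$. For $t<t_0$ their segments up to time $t$ lie in a compact set, and so do their velocities. Thus $\gamma$ is defined on $[0,t_0)$, lies in $G$ and satisfies $\tau(\gamma(t))=t$. It does not extend to $t_0$, because $p_j$ would then converge.

In the coordinates $(s,y)$ the curve $\gamma$ has bounded speed, so it tends to a point $z\in(0,\infty)\times\Sigma$. By \eqref{eq:lip}, Prop.~\ref{prop:higher} and Stein's extension theorem for Lipschitz domains \cite[Ch.~VI]{St}, the restrictions of $g$, $\phi$ and $f$ to $G$ have smooth extensions $\hat g,\hat\phi,\hat f$ to a neighborhood of $z$, with bounded momentum support. Choose coordinates $(x^0,\vec x)$ centered at $z$ in which $\hat g(z)$ is the Minkowski metric.

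Two facts about $\tau$ will be used. It is uniformly Lipschitz on $G$, by \eqref{eq:lip} and because $-\operatorname{grad}\tau\in\cU_q$. And by Lem.~\ref{lem:convex}, points $p\leq q$ of $G$ are joined by a causal geodesic in $G$ of $h$-length at most $C(\tau(q)-\tau(p))$.

So a point $p\in I^-(\gamma)$ near $z$ is joined to the late points of $\gamma$ by causal geodesics that stay near $z$. It follows that
\[
|\vec x(p)|\leq-2x^0(p),\qquad t_0-\tau(p)\geq c\,|x^0(p)| .
\]
For small $r>0$, let $B_r$ be the intersection of the hyperplane $\{x^0=-r\}$ with the closure of $I^-(\gamma)$ in $M$, inside a fixed small ball about $z$. Then $B_r\subset\{|\vec x|\leq2r\}$. It is closed in $G\cap\{\tau\leq t_0-cr\}$, so it is \emph{compact in $M$}. It is also acausal: a causal geodesic between two of its points would have length $O(r)$, so $x^0$ would increase strictly along it. By closedness of the causal relation and strong causality, a small neighborhood of $B_r$ in the hyperplane is acausal and spacelike in $M$.

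\emph{Step 2: a local solution.} The data induced on $\{x^0=-r\}$ by $(g,\phi,f)$ and by $(\hat g,\hat\phi,\hat f)$ agree to infinite order on $B_r$. Multiply their difference by a cut-off that equals $1$ within distance $\varepsilon$ of $B_r$, vanishes beyond distance $2\varepsilon$, and has $j$-th derivatives $O(\varepsilon^{-j})$. The product tends to zero in $\mathcal C^\infty$ as $\varepsilon\to0$. Add it to the hatted data, and extend the result from a fixed ball to a torus.

For small $\varepsilon$ we obtain data that satisfy the bounds needed in (C3) uniformly in $r$. They coincide with the true data on a compact, acausal, smoothly bounded domain $\Omega\subset M$ in the hyperplane with $B_r\subset\Omega^\circ$. Let $\tilde g$ be the metric given by (C3), and let $\tilde I^-,\tilde J^-$ denote its pasts.

The geodesic $\gamma$ meets $B_r$ at a time $t_r$, and $t_r\to t_0$ as $r\to0$. Let $\tilde\gamma$ be the $\tilde g$-geodesic with the corresponding velocity at $t_r$. It exists for a time that is bounded below independently of $r$. Fix $r$ so small that $\tilde\gamma$ is defined beyond $t_0$.

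\emph{Step 3: maximality.} Call a point $\tilde p$ in the future half of the slab \emph{good} if $\tilde J^-(\tilde p)$ meets the initial slice only in $\Omega^\circ$. This is an open condition. We claim that for good $\tilde p$, the part of $\tilde J^-(\tilde p)$ above the initial slice embeds isometrically in $M$, extending the identity on $\Omega$.

Take a good point slightly to the future of $\tilde p$, and form its past with respect to slightly wider light cones. This set is bounded by the graph of a uniformly spacelike Lipschitz function with compact support in $\Omega^\circ$. Mollify it. We get a smooth spacelike hypersurface $\Omega'$ that passes above $\tilde p$ and agrees with $\Omega$ near $\partial\Omega$. The lens between $\Omega$ and $\Omega'$ consists of good points, so \eqref{eq:E} holds near it.

By \cite[Thm.~1.1]{BS}, a compact acausal spacelike submanifold with boundary (connected or not) of a globally hyperbolic spacetime lies in a spacelike Cauchy hypersurface. So $\Omega$ lies in a spacelike Cauchy hypersurface $S$ of $I^+(\Sigma)$. Attach the lens to $J^-(S)$ along $\Omega$. Then attach the future half of a development of the data on the closed hypersurface $(S\setminus\Omega)\cup\Omega'$. By (C2) the result is a smooth solution, and it is a globally hyperbolic development of the data on $\Sigma$. By (C1) it embeds in $M$. The embedding fixes $\Sigma$ and $\nu$, so it is the identity on $J^-(S)$. This proves the claim.

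Let $t_1$ be the supremum of those $t\in[t_r,t_0]$ for which $\tilde\gamma(t)$ is good. Then $t_1>t_r$. For $t<t_1$ the embedding maps $\tilde\gamma|_{[t_r,t]}$ to $\gamma$. So the intersection of $\tilde I^-(\tilde\gamma(t))$ with the initial slice lies in $I^-(\gamma)\cap\Omega\subset B_r$. As $B_r$ is closed, $\tilde J^-(\tilde\gamma(t_1))$ also meets the initial slice only in $B_r$. Thus $\tilde\gamma(t_1)$ is good, and $t_1=t_0$ by openness. But then the claim shows that $\gamma$ extends to $t_0$ in $M$, contradicting Step 1.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Curvature blow-up}

\begin{proof}[Proof of Thm.~\ref{thm:ae}]
Consider the points $x\in\Sigma$ with $g(J,\nu)<0$ whose flow line returns to $\Sigma$. The map $(t,y)\mapsto c_y(t)$ is critical wherever $g(J,\nu)(y)=0$. So by Sard's theorem the flow lines that return tangentially fill a null set, and their initial points form a $\mu$-null set. On the remaining points the first return map is injective, preserves the flux, and takes values in $\{g(J,\nu)>0\}$. Hence $\mu(\Sigma\setminus\Sigma_\infty)$ is at most the total negative flux. This means $\mu(\Sigma_\infty)\geq Q$.

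For $j\in\mathbb N$ let $P_j$ be the closure of
\[
K_0\cup\{q\in M^+:\tau\leq j\text{ and }\|\Rm\|\leq j\text{ on }J^-(q)\cap M^+\}.
\]
This set is tame, and $\|J\|$ is bounded on it by Lem.~\ref{lem:matter}. By Prop.~\ref{prop:volume}, almost every flow line from $\Sigma_{P_j}$ contains a sequence that leaves every compact set and along which $D$ is bounded. Thm.~\ref{thm:cont} excludes such sequences. So $\mu(\Sigma_{P_j})=0$ for all $j$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
By Thm.~\ref{thm:ae}, $\|\Rm\|$ is unbounded on $M^+$. Let $t_*$ be the supremum of those $t$ for which it is bounded on $M^+\cap\{\tau\leq t\}$. Then $t_c\leq t_*<\infty$.

We claim that there are $c>0$ and normalized causal geodesics $\gamma_j:[0,\lambda_j]\to M^+$ from $\Sigma$ such that $\tau\circ\gamma_j$ increases at rate at least $c$ and
\[
|\Rm|_{U(\dot\gamma_j(\lambda_j))}>j,\qquad\tau(\gamma_j(\lambda_j))\leq t_*+1/j .
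\]
If, for every $\varepsilon>0$, the curvature is unbounded along the geodesics that realize $\tau$ in $\{\tau\leq t_*+\varepsilon\}$, we choose the $\gamma_j$ among those. Otherwise Lem.~\ref{lem:convex} applies to $M^+\cap\{\tau\leq t_*+\varepsilon\}$ for some $\varepsilon>0$. It gives the rate $c$ for all normalized geodesics there, and the claim follows from the definition of $t_*$.

In particular the $\lambda_j$ are bounded. After passing to a subsequence, $\lambda_j\to\lambda_\infty>0$ and $\dot\gamma_j(0)\to v$. Let $\gamma=\gamma_v$.

Fix $\lambda<\lambda_\infty$ and put $r=(\lambda_\infty-\lambda)/3$. For large $j$ the segment $\gamma_j([0,\lambda+r])$ lies in the tame set $K_0\cup(M^+\cap\{\tau\leq t_*-cr/2\})$. By Prop.~\ref{prop:past}(1), $D$ is uniformly bounded on $\gamma_j([0,\lambda])$. By Thm.~\ref{thm:cont} these segments lie in one compact set, and then so do their normalized velocities. Hence $\gamma$ is defined on $[0,\lambda]$.

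So $\gamma$ exists on $[0,\lambda_\infty)$. It does not extend to $\lambda_\infty$, since the curvature at $\gamma_j(\lambda_j)$ would then converge. Finally, by continuous dependence on initial data, each $\gamma_j$ may be replaced by a nearby normalized timelike geodesic.
\end{proof}

\subsection{Hawking's singularity theorem}

The comparison theorem \cite{TG}, \cite[Thm.~4.2]{Gr16} says the following. Suppose that $\Ric(u,u)\geq(n-1)\kappa$ for all unit timelike $u$, and that $\Sigma$ has mean curvature at most $\beta$. Then $\tau$ is bounded if $\kappa>0$, or if $\kappa\leq0$ and $\beta<-(n-1)\sqrt{|\kappa|}$.

For solutions of \eqref{eq:E} and future unit timelike $u$,
\[
\Ric(u,u)=|d\phi(u)|^2+\int f\Big(g(p,u)^2-\frac1{n-2}\Big)dp-\frac{2\cV(\phi)}{n-2}\geq-\frac{2\cV(\phi)}{n-2}.
\]
So Thm.~\ref{thm:main} gives the following result, whose case $\kappa=0$ is Cor.~\ref{cor:main}.

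\begin{theorem}
Assume $\cV\leq-\frac12(n-1)(n-2)\kappa$. If $\kappa\leq0$, assume also that $\Sigma$ has mean curvature less than $-(n-1)\sqrt{|\kappa|}$. If some current has $Q\neq0$, then the conclusion of Thm.~\ref{thm:main} holds. Moreover, $\|\Rm\|$ is unbounded in the past of $\mu$-almost every flow line from $\Sigma_\infty$.
\end{theorem}

For the particle current all flow lines are timelike and never return to $\Sigma$. In this case almost all of the matter has unbounded curvature in its past.

\begin{rem}
Neither hypothesis of Thm.~\ref{thm:main} can be dropped. The flat metric $-dt^2+t^2dx_1^2+dx_2^2+\dots+dx_{n-1}^2$ on $(-\infty,0)\times\mathbb T^{n-1}$, with $\Sigma=\{t=-1\}$, has negative mean curvature and $\tau\leq1$, but no charge. The expanding spatially flat Robertson--Walker solution with a massless field and scale factor $t^{1/(n-1)}$ has $Q\neq0$. Its curvature satisfies $\|\Rm\|\leq Ct^{2/(n-1)-2}$ for $t\geq1$.
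\end{rem}

\begin{rem}
The condition $Q\neq0$ is open. For a real massless field without Vlasov matter and $n\geq4$, it is also dense among data of constant mean curvature $H\neq0$. To see this, let $\pi=\nu\phi$ and let $\sigma$ be the trace-free part of the second fundamental form.

Functions $X\phi$, with $X$ a conformal Killing field of $\Sigma$, vanish at a maximum of $\phi$, so none of them equals $1$. Hence there is a function $b$ with $\int b\,dA=1$ that is orthogonal to all of them. Replace $\pi$ by $\pi+\varepsilon b$. The momentum constraint can then be solved by an $O(\varepsilon)$ change of $\sigma$. The linearization of the Lichnerowicz equation at the given data has the form $-c_1\Delta+c_2(|\sigma|^2+\pi^2)+c_3H^2$ with $c_i>0$, so it is invertible. The conformal method thus gives nearby data, and $\int\pi\,dA$ changes by exactly $\varepsilon$.
\end{rem}

\appendix
\section{An interpolation inequality}

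The domains of section \ref{sec:cont} have a future boundary, and only one derivative of $h$ is controlled on them a priori. We therefore derive the usual interpolation inequality for tensors (cf.\ \cite[\S12]{Ha}) from its one-dimensional version along geodesics.

\begin{lem}\label{lem:GN}
Let $K$ be a compact past set with $K_0\subset K\subset G$. For smooth tensor fields $A$ and $0\leq i\leq m$,
\[
\|\nabla^iA\|_{L^{2m/i}(K)}\leq C\|A\|_{L^\infty(K)}^{1-i/m}\|A\|_{H^m(K)}^{i/m},
\]
with $C$ independent of $K$.
\end{lem}

\begin{proof}
Let $2/p=1/p_1+1/p_2$ with $2\leq p_2\leq p_1\leq\infty$. On intervals whose length lies between two positive constants, the Gagliardo--Nirenberg inequality reads
\[
\|F'\|_p^2\leq C\|F\|_{p_1}\big(\|F\|_{p_2}+\|F''\|_{p_2}\big).
\]
A causal geodesic from $\Sigma$ with $\frac12\leq E\leq1$ meets $K$ in a parameter interval of length between $r_c$ and $2L$. Apply the inequality to the components of $A$ in the parallel frame along it. Raise to the power $p/2$, integrate over all such geodesics, and use H\"older's inequality and \eqref{eq:santalo}. Since $D$ is bounded on $G$, the integral of $|\nabla_vA|^p$ over $\{v\in\cC_q:\frac12\leq E\leq1\}$ is comparable to $|\nabla A|^p$, and this set has bounded volume. We obtain
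\[
\|\nabla A\|_p^2\leq C\|A\|_{p_1}\big(\|A\|_{p_2}+\|\nabla^2A\|_{p_2}\big)\quad\text{on }K .
\]
Put $\alpha_i=\sum_{j\leq i}\|\nabla^jA\|_{L^{2m/i}(K)}$. The last inequality, applied to $\nabla^{j-1}A$, and H\"older's inequality for $j=0$ give $\alpha_i^2\leq C\alpha_{i-1}\alpha_{i+1}$ for $0<i<m$. Hence $\alpha_i\leq C\alpha_0^{1-i/m}\alpha_m^{i/m}$.
\end{proof}

\end{document}
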